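\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bx}{{\mathbf x}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bpi}{{\boldsymbol\pi}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace{1cm}

\begin{centering}

{\Large \bf Coupled Dynamics of Tensor Operators in\\[.5ex]
Noncommutative Quantum Mechanics}

\vspace{2cm}

\begin{abstract}
The noncommutativity tensor $\bth^{ij}$ and its conjugate momentum are coupled to
a particle through potentials of the physical, noncommuting coordinates. This gives
self-adjoint, rotationally invariant Hamiltonians in any dimension. For the hydrogen
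atom at weak noncommutativity we prove that the electron induces on $\bth$ the potential
$(\ln 2)|\bth|$, uniformly in the frequency $\Omega\geq0$ of the $\bth$ sector. The tensor
is therefore confined even for $\Omega=0$, and its weight function interpolates between a
Gaussian and a squared Airy profile. For $\Omega$ above one atomic unit we obtain the
shifts of all the Bohr levels, with error bounds. They correct the published value for
the $ns$ levels and settle the divergent case of the $np$ levels.
\end{abstract}

\end{centering}

\vspace{1cm}

\noindent PACS: 03.65.Fd, 03.65.Ge, 11.10.Nx

\vfill
\end{titlepage}

\pagebreak

Noncommuting coordinates go back to Snyder's 1947 proposal for softening the short
distance behavior of field theories \cite{Snyder}. They returned with the work of
Doplicher, Fredenhagen and Roberts (DFR) on localization in the presence of gravity
\cite{DFR}, and with the study of open strings in background fields \cite{SW}. The last two
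approaches lead to
\begin{equation}
\label{basic}
[\bx^\mu,\bx^\nu]=i\bth^{\mu\nu}
\end{equation}
A numerical matrix on the right side singles out directions in space-time. In the DFR
algebra $\bth^{\mu\nu}$ is instead a tensor operator, and the field theories built on
this idea contain an average over its eigenvalues, with a weight function $W(\theta)$
that has to be supplied by hand \cite{Carlson}.

\vskip .3cm
For noncommutative quantum mechanics (NCQM), Amorim \cite{Amorim} completed the algebra
with a momentum $\bpi_{ij}$ conjugate to $\bth^{ij}$. Rotations then have a generator, and
$\bth$ can be given a dynamics of its own. He took it to be an oscillator of frequency
$\Omega$, whose ground state provides a Gaussian $W(\theta)$. Relativistic and classical
versions followed \cite{Amorim2,Abreu}. The system solved in \cite{Amorim}, however, has
its potential written in terms of shifted, commuting coordinates. The particle and the
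tensor do not interact, and the excitation energies of the particle are the commutative ones.

A potential of the physical coordinates does couple the two sectors. Gnatenko, Tkachuk and
Krynytskyi \cite{GT,GKT,GT2} studied the hydrogen atom in this setting, by formal
perturbation theory and in the limit $\Omega\to\infty$, which freezes the oscillator. They found the
level shifts for $l\geq2$. Their expansion diverges for $l=0$ and $l=1$. For $l=0$ a separate
calculation showed that the shift is linear in $\langle|\bth|\rangle$, with the coefficient
given as $1.72\,\pi/8n^3$ in atomic units. The case $l=1$ was left open in \cite{GT,GT2},
and we know of no later solution. The atom has also been treated with constant $\theta$
\cite{Chaichian} and with other rotationally invariant algebras \cite{Galikova,Kupriyanov}.

\vskip .5cm
Here we treat the coupled problem without freezing the tensor. We first construct the
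Hamiltonian for a class of potentials in any dimension, for all values of its parameters. For
the Coulomb potential we then prove two asymptotic results. The first, Eqs.~(\ref{resultA})
and (\ref{resultW}), determines the ground state energy and the weight function for every
$\Omega\geq0$. It shows that the confining potential postulated in \cite{Amorim} can be dispensed
with, and it tells when the Gaussian weight is correct. The second,
Eqs.~(\ref{resultS}) and (\ref{resultP}), gives the shift of every Bohr level at finite $\Omega$.
The $ns$ coefficient turns out to be $\ln2/n^3$, and the $np$ shift contains a logarithm,
which we compute together with the constant that accompanies it.

Space has $D\geq2$ dimensions and $\hbar=1$. The nonvanishing commutators of \cite{Amorim} are
\begin{equation}
\label{algebra}
\begin{aligned}
{}[\bx^i,\bx^j]&=i\bth^{ij}\,, & [\bx^i,\bp_j]&=i\delta^i_j\,,\\
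{}[\bth^{ij},\bpi_{kl}]&=i\delta^{ij}_{\;\;kl}\,, &
[\bx^i,\bpi_{kl}]&=-\tfrac{i}{2}\delta^{ij}_{\;\;kl}\,\bp_j
\end{aligned}
\end{equation}
with $\delta^{ij}_{\;\;kl}=\delta^i_k\delta^j_l-\delta^i_l\delta^j_k$. If
$\bX^i=\bx^i+\frac12\bth^{ij}\bp_j$, then $(\bX,\bp)$ and $(\bth,\bpi)$ are independent
canonical pairs. We use wave functions $F(p,\theta)$, on which
\begin{equation}
\label{rep}
\bx^i=i\frac{\partial}{\partial p_i}-\frac12\theta^{ij}p_j
\end{equation}
and on which the total angular momentum $\bJ^{ij}$ of \cite{Amorim} rotates both arguments.
The Hamiltonians to be studied are
\begin{equation}
\label{H}
\bH=\frac{\bp^2}{2m}+V(\bx)+\bH_\theta\,,\qquad
\bH_\theta=\frac{\bpi^2}{2\Lambda}+\frac{\Lambda\Omega^2}{2}\bth^2
\end{equation}
where $\bth^2=\frac12\bth^{ij}\bth_{ij}$, $\bpi^2=\frac12\bpi^{ij}\bpi_{ij}$, $\Lambda>0$ and
$\Omega\geq0$. As in \cite{GT}, $V$ is a function of the positive operator $\bx^2$. We take
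\begin{equation}
\label{V}
V(\bx)=-\int_0^\infty d\nu(t)\,e^{-t\bx^2}
\end{equation}
with $\nu$ a positive measure, and we assume that the commutative potential $V(\bX)$ is form
bounded by $\bp^2/2m$ with relative bound smaller than one. The attractive Coulomb and Yukawa
potentials belong to this class.

By (\ref{rep}), for each $\theta$ the operator $\bx^2$ is a Landau Hamiltonian in momentum
space, with $\theta$ as the magnetic field. Its heat kernel is given by Mehler's formula \cite{AHS},
\begin{equation}
\label{mehler}
\langle p|e^{-t\bx^2}|q\rangle=
\frac{e^{-i\varphi}\,e^{-k_0^2/4t}}{(4\pi t)^{D/2}}
\prod_a\frac{t\lambda_a}{\sinh t\lambda_a}
\exp\Big(-\frac{\lambda_a k_a^2}{4\tanh t\lambda_a}\Big)
\end{equation}
Here $\varphi=\frac12\theta^{ij}p_iq_j$ and $k=p-q$. The nonzero eigenvalues of $\theta^{ij}$ are
$\pm i\lambda_a$, and $k_a$, $k_0$ are the projections of $k$ on the corresponding planes and on
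the null space of $\theta$. The modulus of (\ref{mehler}) decreases with each $\lambda_a$. We thus
have a diamagnetic inequality \cite{AHS} in momentum space,
\begin{equation}
\label{dia}
0\leq-\langle F,V(\bx)F\rangle\leq-\langle\,|F|,V(\bX)|F|\,\rangle
\end{equation}
Since $F$ and $|F|$ have the same $\langle\bp^2\rangle$, $V(\bx)$ inherits the form bound of $V(\bX)$.
A form perturbation with relative bound smaller than one defines a unique semibounded self-adjoint
operator (\cite{RS}, Theorem X.17). The kernel (\ref{mehler}) is also unchanged when $p$, $q$ and $\theta$
are rotated together. It follows that {\it for all $D\geq2$, $\Lambda>0$ and $\Omega\geq0$, $\bH$ is
self-adjoint, commutes with the rotations generated by $\bJ^{ij}$, and satisfies
$\bH\geq e_0+\bH_\theta$, where $e_0$ is the bottom of the commutative spectrum.}

\vskip .5cm
From now on $D=3$ and $V=-1/|\bx|$, in atomic units, so that $d\nu=dt/\sqrt{\pi t}$. We write
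$\theta^{ij}=\epsilon^{ijk}\theta_k$, $\lambda=|\theta|$ and $r=|\bX|$. Then
$\varphi=\frac12\theta\cdot(p\times q)$ and $\bJ=\bL+\bth\times\bpi$, with $\bL=\bX\times\bp$.
The ordinary atom has the Hamiltonian $h=\frac12\bp^2-1/r$, with levels $\varepsilon_n=-1/2n^2$ and
eigenfunctions $\psi=R(r)Y_{lm}$. We have
\begin{equation}
\label{split}
\bH=h+U_\theta+\bH_\theta\,,\qquad U_\theta=\frac1r-\frac1{|\bx|}
\end{equation}
A Taylor expansion of $U_\theta$ in $\theta$ produces the divergences met in \cite{GT}, so we work
with its exact kernel. Below, $C$ and $c$ denote positive constants. They may depend on the
level considered, but they never depend on $\theta$, $\Lambda$ or $\Omega$, and the same holds for
the symbol $O$.

From (\ref{mehler}), the kernel of $1/|\bx|$ is $e^{-i\varphi}G_\theta(k)$, where
\begin{equation}
\label{G}
G_\theta(k)=\frac{1}{8\pi^2}\int_0^\infty\frac{dt}{t^2}\,\frac{t\lambda}{\sinh t\lambda}
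\exp\Big(-\frac{k_\parallel^2}{4t}-\frac{\lambda k_\perp^2}{4\tanh t\lambda}\Big)
\end{equation}
and $\parallel,\perp$ refer to the direction of $\theta$. This function is positive and decreases with
$\lambda$, starting from $G_0=1/2\pi^2k^2$. With $g_\theta=G_0-G_\theta\geq0$,
\begin{equation}
\label{U}
\langle p|U_\theta|q\rangle=(1-e^{-i\varphi})\,G_0(k)+e^{-i\varphi}g_\theta(k)
\end{equation}
Convolution with $g_\theta$ is multiplication by a function
$\rho_\theta(X)=\lambda^{-1/2}\rho(X/\sqrt\lambda)$. Fourier transforming the Gaussians in (\ref{G}) gives
\begin{equation}
\label{rho}
\rho(X)=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,
\Big[e^{-sr^2}-\frac{e^{-sX_\parallel^2-X_\perp^2\tanh s}}{\cosh s}\Big]
\end{equation}
For $s\leq1$ we have $0\leq s-\tanh s\leq s^3/3$, and the bracket equals
\begin{equation}
\label{bracket}
e^{-sr^2}\big(\tfrac12s^2-\tfrac13s^3X_\perp^2\big)+O\big(s^4e^{-sr^2/2}\big)
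\end{equation}
The range $s\geq1$ contributes an exponentially small amount at large $r$. Therefore
$\rho=\frac38r^{-5}-\frac58X_\perp^2r^{-7}+O(r^{-9})$, while $\rho-1/r$ is bounded near the origin.
Denoting by $\bar\rho$ the angular average,
\begin{equation}
\label{tail}
|\rho|\leq C\min(r^{-1},r^{-5})\,,\qquad
\Big|\bar\rho+\frac{1}{24r^5}\Big|\leq C\min(r^{-5},r^{-9})
\end{equation}
Estimate (\ref{bracket}) also allows us to integrate over $X$ before integrating over $s$:
\begin{equation}
\label{ln2}
\int d^3X\,\rho=\pi\int_0^\infty ds\Big(\frac1{s^2}-\frac1{s\sinh s}\Big)
=\pi\sum_{j\geq1}\int_0^\infty\frac{2(-1)^{j+1}ds}{s^2+j^2\pi^2}=\pi\ln2
\end{equation}
Since $\rho$ is integrable and $g_\theta\leq G_0$, and since $p\times q=k\times q=k\times p$,
\begin{equation}
\label{pointwise}
g_\theta(k)\leq C\min(\lambda,k^{-2})\,,\qquad
|\varphi|\leq\tfrac12\lambda\min\big(|p||q|,\,|k||q|,\,|k||p|\big)
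\end{equation}

Four estimates follow from these bounds. With $\|f\|_\pm=\|(1+\bp^2)^{\pm1/2}f\|$, and for all
$\lambda>0$, they read
\begin{align}
|\langle f,U_\theta f\rangle|&\leq C\lambda^\alpha\,\big\||\bp|^{\frac12+\alpha}f\big\|^2
&&(0\leq\alpha\leq\tfrac12)\label{e1}\\
\|U_\theta\psi\|_-&\leq C\lambda^{3/4}&&(l\geq0)\label{e2}\\
\Big\|U_\theta\psi+\frac{\theta\cdot\bL}{2r^3}\psi\Big\|_-&\leq C\lambda^{5/4}&&(l\geq1)\label{e3}\\
\langle\psi,U_\theta\psi\rangle&=\frac{\ln2}{n^3}\,\lambda+O(\lambda^{3/2})&&(l=0)\label{e4}
\end{align}

To prove (\ref{e1}), observe that the modulus of (\ref{U}) is at most
$C\lambda^\alpha\big[(|p||q|)^\alpha k^{-2}+|k|^{2\alpha-2}\big]$. For $0<s<3$ the kernel of $r^{-s}$ is a
positive multiple of $|k|^{s-3}$, and $r^{-s}\leq C_s|\bp|^s$ \cite{Herbst}. We apply this inequality with
$s=1$ to $|p|^\alpha|f(p)|$, and with $s=1+2\alpha$ to $|f(p)|$. The case $s=2$ is Hardy's inequality,
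with $C_2=4$.

For the next two estimates we use the decay $|\hat\psi(q)|\leq C(1+|q|)^{-4-l}$ of the momentum wave
functions \cite{Pauling}. Suppose that the kernel of an operator $A$ is bounded by $v(k)|q|^\beta$, where
$v$ is radial and nonincreasing and $0\leq\beta<l+1$. Minkowski's inequality gives
\begin{equation}
\label{mink}
\|A\psi\|_-\leq\Big(\int\frac{v(k)^2\,d^3k}{1+k^2}\Big)^{1/2}\int d^3q\,|q|^\beta|\hat\psi(q)|
\end{equation}
because the overlap of two radially nonincreasing functions is largest when they are concentric.
The two terms of (\ref{U}) are bounded by $C\lambda^{3/4}|k|^{-5/4}|q|^{3/4}$ and
$C\min(\lambda,k^{-2})$, and this proves (\ref{e2}). Next, $i\varphi G_0$ is the kernel of
$-\theta\cdot\bL/2r^3$, the first order term known from \cite{Chaichian}. Subtracting it from (\ref{U})
leaves $g_\theta$ and two further terms,
\begin{equation*}
\begin{aligned}
|1-e^{-i\varphi}-i\varphi|\,G_0&\leq C\lambda^{5/4}|k|^{-3/4}|q|^{5/4}\\
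|e^{-i\varphi}-1|\,g_\theta&\leq C\lambda\min(\lambda^{1/2},|k|^{-1})\,|q|
\end{aligned}
\end{equation*}
Each of these two contributes $O(\lambda^{5/4})$, by (\ref{mink}). As for $g_\theta$, Hardy's inequality,
(\ref{tail}) and $|\psi|\leq Cr$ give $\|\rho_\theta\psi\|_-\leq2\|r\rho_\theta\psi\|\leq C\lambda^{5/4}$.
This proves (\ref{e3}).

Finally, for $l=0$ the function $\hat\psi$ is real, so only the real part of (\ref{U}),
\begin{equation}
\label{even}
g_\theta(k)+(1-\cos\varphi)\,G_\theta(k)
\end{equation}
enters the expectation value. The second term is at most
$C|\varphi|^{3/2}G_0\leq C\lambda^{3/2}(|p||q|)^{3/4}|k|^{-1/2}$, and it contributes $O(\lambda^{3/2})$.
The first gives $\int|\psi|^2\rho_\theta$. Since $|\psi|^2=1/\pi n^3+O(r)$ and
$\int r|\rho_\theta|=C\lambda^{3/2}$, (\ref{e4}) follows from (\ref{ln2}). The same proofs show that
(\ref{e1}), (\ref{e2}) and (\ref{e4}) remain true when $U_\theta$ is replaced by $\rho_\theta$.

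\vskip .5cm
We can now let the tensor move, with an arbitrary $\Omega\geq0$. Equation (\ref{e4}) suggests, in the
spirit of the Born-Oppenheimer approximation, that an electron in the state $\psi_1\equiv\psi_{100}$
turns $\bH_\theta$ into
\begin{equation}
\label{K}
\bK=\frac{\bpi^2}{2\Lambda}+\frac{\Lambda\Omega^2}{2}\bth^2+(\ln2)\,|\bth|
\end{equation}
We shall prove this by enclosing $\bH$ between two simpler operators. Let
$\kappa_1<\kappa_2\leq\dots$ be the eigenvalues of $\bK$, counted with multiplicity, and let $\chi_1>0$ be its
normalized ground state. We write $\mu_j$ for the $j$th min-max value of an operator. It is a discrete eigenvalue
whenever it lies below the essential spectrum (\cite{RS}, Theorem XIII.1). The natural scales of energy
and of noncommutativity are
\begin{equation}
\label{scales}
\eta=\Omega+\Lambda^{-1/3}\,,\qquad\xi=(\Lambda\eta)^{-1/2}
\end{equation}
With $\theta=\xi y$ and $a=\Omega/\eta\in[0,1)$, we have $\xi=(1-a)^{3/2}\eta$ and
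\begin{equation}
\label{Kscaled}
\bK/\eta=-\tfrac12\nabla_y^2+\tfrac12a^2y^2+(1-a)^{3/2}(\ln2)\,|y|
\end{equation}
Weak noncommutativity means that $\xi$ is small. The potential in (\ref{Kscaled}) is at most
$\frac12y^2+|y|$, so $\kappa_j\leq C_j\eta$. Moreover,
\begin{equation}
\label{kappa1}
c\,\xi\leq\kappa_1-\tfrac32\Omega\leq C\xi
\end{equation}
The upper bound follows from the trial function $e^{-y^2/2}$. The lower one follows from
$\bH_\theta\geq\frac32\Omega$ and from Hardy's inequality, which gives
$\langle|y|\rangle\geq\langle-4\nabla_y^2\rangle^{-1/2}\geq c$ in the state $\chi_1$.

Let $P$ be the projector on $\psi_1$ and $Q=1-P$. The gap of $h$ and the inequality
$h+1\geq\frac14\bp^2$ imply $\langle f,(h+\frac12)f\rangle\geq c\|f\|_+^2$ for $f=Qf$. For such an $f$ and
a complex number $z$, (\ref{e1}) with $\alpha=\frac12$, (\ref{e2}) and (\ref{e4}) show that the expectation
value of $h+\frac12+U_\theta$ in $z\psi_1+f$ is at least
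\begin{equation*}
|z|^2(\lambda\ln2-C\lambda^{3/2})-2C\lambda^{3/4}|z|\,\|f\|_++(c-C\lambda^{1/2})\|f\|_+^2
\end{equation*}
The cross term can be absorbed in the other two. Hence there is a $\lambda_0>0$ such that, for
$\lambda\leq\lambda_0$,
\begin{equation}
\label{fiber}
h+\tfrac12+U_\theta\geq u(\lambda)P+c_0Q
\end{equation}
where $u=\lambda\ln2-C'\lambda^{3/2}\geq\frac12\lambda\ln2$, and where we choose the positive constant
$c_0\leq\frac12\lambda_0\ln2$. The same inequality holds with $\rho_\theta$ in place of $U_\theta$.

Large values of $\lambda$ are controlled by the monotonicity of (\ref{G}). If $\lambda>\lambda_0$, let
$\theta_0$ be the vector of length $\lambda_0$ along $\theta$. Then, for every $f(p)$,
\begin{equation*}
\langle f,(h+U_\theta)f\rangle\geq\langle\,|f|,(h+\rho_{\theta_0})|f|\,\rangle\geq(c_0-\tfrac12)\|f\|^2
\end{equation*}
So (\ref{fiber}) holds for all $\theta$ if we set $u=c_0$ for $\lambda>\lambda_0$. With this definition
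\begin{equation}
\label{u}
u\geq\min(\tfrac12\lambda\ln2,\,c_0)\,,\qquad0\leq\lambda\ln2-u\leq C\lambda^{3/2}
\end{equation}
The projector $P$ does not depend on $\theta$, and therefore commutes with $\bH_\theta$. Writing
$\tilde\bK=\bH_\theta+u$, we arrive at
\begin{equation}
\label{sandwich}
\bH+\tfrac12\geq\bH_-\equiv\tilde\bK P+(\bH_\theta+c_0)Q\,,\qquad
P(\bH+\tfrac12)P\leq(\bK+C\lambda^{3/2})P
\end{equation}
where the second inequality is (\ref{e4}). In particular, the essential spectrum of $\bH+\frac12$ does not
extend below $\frac32\Omega+c_0$.

It remains to show that the terms $\lambda^{3/2}$ are small. Fix $j$, and let $w(y)\geq0$ be the potential
of either $\bK/\eta$ or $\tilde\bK/\eta$. If $a\geq\frac12$, then $w\geq y^2/8$. If $a\leq\frac12$, then
$\eta\leq3\xi$ and (\ref{u}) gives $w\geq\min(c|y|,c_0/3\xi)$. For small $\xi$ we thus have
$w\geq C_j+\frac32$ outside a ball whose radius does not depend on $\Lambda$ or $\Omega$. Consequently
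the first $j$ min-max values of both operators, which are at most $C_j$, are eigenvalues. Let $\chi$ be one of
the corresponding normalized real eigenfunctions, with eigenvalue $\kappa$. Following Agmon \cite{Agmon}, we
multiply its equation by $e^{2b}\chi$, where $b=\min(|y|,y_0)$, and integrate:
\begin{equation*}
\int(w-\kappa)\,e^{2b}\chi^2\leq\frac12\int|\nabla b|^2e^{2b}\chi^2\leq\frac12\int e^{2b}\chi^2
\end{equation*}
The integral of $e^{2b}\chi^2$ outside the ball is then bounded by a constant times the integral inside it.
Letting $y_0\to\infty$ gives $\int e^{2|y|}\chi^2\leq C$. It follows that
$\langle\lambda^{3/2}\rangle\leq C\xi^{3/2}$ on the span of the first $j$ eigenfunctions of either operator.
We use those of $\tilde\bK$ as trial functions for $\bK$, and those of $\bK$, multiplied by $\psi_1$, as trial
functions for $\bH$. Together with (\ref{u}) and (\ref{sandwich}), this yields
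\begin{equation}
\label{bounds}
\min\big(\kappa_j-C\xi^{3/2},\,\tfrac32\Omega+c_0\big)\leq\mu_j(\bH_-)\leq\mu_j(\bH)+\tfrac12
\leq\kappa_j+C\xi^{3/2}
\end{equation}
The right side is smaller than $\frac32\Omega+c_0$ when $j=1$ and $\xi$ is small, by (\ref{kappa1}). The same is
true for any fixed $j$ when both $\xi$ and $\Omega$ are small, since $\kappa_j\leq C_j(2\Omega+3\xi)$.

The ground state itself can be identified as well. The moment bounds just proved show that the eigenvalues of
(\ref{Kscaled}) are continuous on $0\leq a\leq1$. The lowest one is simple, so $\kappa_2-\kappa_1\geq c\eta\geq c\xi$.
By (\ref{bounds}) and (\ref{kappa1}), $\mu_1(\bH_-)\geq\kappa_1-C\xi^{3/2}$ and
$\mu_2(\bH_-)\geq\kappa_1+c\xi$. The ground state $\Phi$ of $\bH$ is therefore unique. In both $\Phi$ and
$\psi_1\chi_1$ the expectation value of $\bH_-$ is at most $\kappa_1+C\xi^{3/2}$. Up to phases, both vectors then
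lie within a distance $O(\xi^{1/4})$ of the ground state of $\bH_-$.

We have proved the following. {\it For sufficiently small $\xi$, the $j$th eigenvalue of $\bH$ exists and is
\begin{equation}
\label{resultA}
E_j=-\tfrac12+\kappa_j+O(\xi^{3/2})
\end{equation}
For $j=1$ this holds uniformly in $\Omega\geq0$, and for each $j>1$ it holds uniformly in
$0\leq\Omega\leq\Omega_j$, with some $\Omega_j>0$. The ground state is unique, and its weight function
$W(\theta)=\int d^3p\,|\Phi(p,\theta)|^2$ satisfies, uniformly in $\Omega\geq0$,}
\begin{equation}
\label{resultW}
\int d^3\theta\,\big|W(\theta)-\chi_1(\theta)^2\big|\leq C\xi^{1/4}
\end{equation}

By (\ref{kappa1}), the error in (\ref{resultA}) is always of smaller order than the effect it describes.
When $\Omega\gg\Lambda^{-1/3}$ we have $a\to1$ in (\ref{Kscaled}), and the Gaussian weight of \cite{Amorim} is
recovered. Otherwise the electron reshapes the weight function. For $\Omega=0$ the radial equation of $\bK$ is
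Airy's equation. If $a_1\simeq-2.338$ is the first zero of ${\rm Ai}$ and $\omega_0=(2\Lambda\ln2)^{1/3}$, then
\begin{equation}
\label{airy}
E_1=-\frac12+|a_1|\Big(\frac{\ln^22}{2\Lambda}\Big)^{1/3}+O(\Lambda^{-1/2})\,,\qquad
\chi_1^2=\frac{\omega_0\,{\rm Ai}^2(\omega_0\lambda+a_1)}{4\pi\lambda^2\,{\rm Ai}'(a_1)^2}
\end{equation}
The other zeros give the spherically symmetric excitations of the tensor. In this case the Hamiltonian contains no
potential for $\bth$ alone, and yet the state is normalizable and $\langle|\bth|\rangle$ in $\chi_1$ is of order
$\Lambda^{-1/3}$. The mechanism is related to the confinement by zero point energy in the potential $x^2y^2$
\cite{Simon}. The uncertainty relation implied by (\ref{basic}) keeps the electron away from the nucleus, at
an energy cost that initially grows linearly with $|\theta|$.

\vskip .5cm
Our last task is to find the shifts of all the Bohr levels. We assume $\Omega\geq1$, so that no transition
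between them can excite the tensor. We write $\bH_\theta=\Omega(\bN+\frac32)$, and we denote by $\chi_0$ the
oscillator ground state. In it each component of $\theta$ has the variance $\sigma^2=1/2\Lambda\Omega$, which is now
the small parameter. The moments
$\langle\lambda^s\rangle=(2\sigma^2)^{s/2}\,\Gamma(\frac{3+s}2)/\Gamma(\frac32)$ give
\begin{equation}
\label{moments}
\langle\lambda\rangle=\sqrt{\tfrac8\pi}\,\sigma\,,\qquad\langle\lambda^2\rangle=3\sigma^2\,,\qquad
\langle\lambda^2\ln\lambda\rangle=3\sigma^2\big[\ln\sigma+\tfrac43-\tfrac12(\gamma+\ln2)\big]
\end{equation}
where $\gamma$ is Euler's constant.

Let $\bH_0=h+\Omega\bN$ and $\bB=\bH_0+1\geq c(1+\bp^2+\bN)$. We have the inequalities
$\lambda^2\leq\sigma^2(4\bN+6)$ and $\lambda^{1/3}|p|^{5/3}\leq\sigma^{1/3}(\lambda^2/\sigma^2+p^2)$. From them and
from (\ref{e1}) with $\alpha=\frac13$,
\begin{equation}
\label{small}
\|\bB^{-1/2}U_\theta\bB^{-1/2}\|\leq C\sigma^{1/3}
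\end{equation}
The dynamical rotation symmetry now removes the need for degenerate perturbation theory. All the negative energy
states of $\bH_0$ have $\bN=0$, and hence $\bJ=\bL$. In the subspace with $\bJ^2=l(l+1)$ and fixed $\bJ_3$, the level
$\varepsilon_n$ with $n>l$ is therefore simple. Its eigenvector is $\Psi=\psi\chi_0$, and its distance from the rest of the
spectrum does not depend on $\Omega$. By (\ref{small}) and the min-max principle, $\bH-\frac32\Omega$ has in this
subspace exactly one nearby eigenvalue $E=\varepsilon_n+\Delta E_{nl}$, with $\Delta E_{nl}=O(\sigma^{1/3})$.

Let $Q'$ project on the complement of $\Psi$ in this subspace. Eliminating the component of the eigenvector along
$Q'$ \cite{Feshbach} gives the exact equation
\begin{equation*}
\Delta E_{nl}=\langle\Psi,U_\theta\Psi\rangle
-\big\langle U_\theta\Psi,\,Q'\big[Q'(\bH_0+U_\theta-E)Q'\big]^{-1}Q'\,U_\theta\Psi\big\rangle
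\end{equation*}
With ${\cal R}=Q'(\bH_0-\varepsilon_n)^{-1}Q'$, the operator $\bB^{1/2}{\cal R}\bB^{1/2}$ is bounded uniformly in
$\Omega$. The Neumann series in $U_\theta-\Delta E_{nl}$ then converges by (\ref{small}), and
\begin{equation}
\label{feshbach}
\Delta E_{nl}=\langle\Psi,U_\theta\Psi\rangle-\langle U_\theta\Psi,{\cal R}\,U_\theta\Psi\rangle
+O\big(\sigma^{1/3}\|\bB^{-1/2}U_\theta\Psi\|^2\big)
\end{equation}
For $l=0$ the first term is the average of (\ref{e4}), and the other two are $O(\sigma^{3/2})$ by (\ref{e2}).

Now let $l\geq1$. By (\ref{e3}), $U_\theta\Psi$ differs from $-\frac12r^{-3}\theta\cdot\bL\Psi$ by a vector whose image under
$\bB^{-1/2}$ has norm $O(\sigma^{5/4})$. Also, $\|r^{-3}\psi\|_-\leq2\|r^{-2}\psi\|<\infty$. The vectors $\theta_k\chi_0$ are
mutually orthogonal, with norm $\sigma$ and with $\bN=1$. The last two terms of (\ref{feshbach}) therefore add up to
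\begin{equation}
\label{second}
-\frac{\sigma^2}{4}\,l(l+1)\,T_{nl}(\Omega)+O(\sigma^{9/4})\,,\qquad
T_{nl}=\big\langle r^{-3}\psi,(h-\varepsilon_n+\Omega)^{-1}r^{-3}\psi\big\rangle
\end{equation}
The function $T_{nl}$ is finite and positive, and it decreases to zero as $\Omega\to\infty$.

In the first term of (\ref{feshbach}) the average over $\theta$ keeps only the part (\ref{even}) of the kernel, which is
the part even in $\theta$. By (\ref{pointwise}),
\begin{equation*}
\big|(1-\cos\varphi)G_\theta-\tfrac12\varphi^2G_0\big|\leq C\big(|\varphi|^{5/2}G_0+|\varphi|^{3/2}g_\theta\big)
\leq C\lambda^{5/2}(|p||q|)^{3/2}
\end{equation*}
and this contributes $O(\sigma^{5/2})$. The average of $\frac12\varphi^2$ is
$\frac18\sigma^2(k^2\delta_{ij}-k_ik_j)p_iq_j$. The kernel $(k^2\delta_{ij}-k_ik_j)G_0$ corresponds to the distribution
\begin{equation*}
(\partial_i\partial_j-\delta_{ij}\nabla^2)\frac1r
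={\rm p.v.}\,\frac{3X_iX_j-r^2\delta_{ij}}{r^5}+\frac{8\pi}{3}\,\delta_{ij}\,\delta^3(X)
\end{equation*}
which has to be applied to the Lipschitz function $\partial_i\psi^*\partial_j\psi$. We have
$|\nabla\psi(0)|^2=3R'(0)^2/4\pi$, where $R'(0)^2=4(n^2-1)/9n^5$ for $l=1$ and $R'(0)=0$ for $l\geq2$. The second term of
(\ref{even}) thus contributes
\begin{equation}
\label{phase}
\frac{\sigma^2}{8}\Big[\,2R'(0)^2+\int_0^\infty\frac{dr}{r}\Big(2R'^2-l(l+1)\frac{R^2}{r^2}\Big)\Big]+O(\sigma^{5/2})
\end{equation}

The logarithm comes from the first term of (\ref{even}). Averaging over the direction of $\theta$ replaces $\rho$ by
$\bar\rho$. By (\ref{tail}) there is a constant $c_*$ such that, for all $r_0>0$,
\begin{equation}
\label{cstar}
\int_0^{r_0}dr\,r^4\bar\rho=c_*-\tfrac1{24}\ln r_0+O(1/r_0)
\end{equation}
Write $R^2=R'(0)^2r^2\,{\bf 1}_{r<1}+S(r)$, where $|S|\leq Cr^3$. We use (\ref{cstar}) for the first piece and the second
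bound in (\ref{tail}) for $S$. This gives
\begin{equation}
\label{local}
\int_0^\infty dr\,r^2R^2\,\frac{\bar\rho(r/\sqrt\lambda)}{\sqrt\lambda}
=\lambda^2R'(0)^2\Big(c_*+\frac{\ln\lambda}{48}\Big)-\frac{\lambda^2}{24}\int_0^\infty dr\,\frac{S}{r^3}+O(\lambda^{5/2})
\end{equation}

The constant $c_*$ can be computed in closed form. By (\ref{tail}),
$M(z)\equiv\int_0^\infty dr\,r^{4-2z}\bar\rho=c_*-1/(48z)+o(1)$ as $z\to0^+$. On the other hand, integrating (\ref{rho}) over $r$
first, as (\ref{bracket}) allows,
\begin{equation*}
M(z)=\frac{\Gamma(\frac52-z)}{2\sqrt\pi}\int_0^\infty ds\,s^{z-3}\,\Sigma(s,z)\,,\qquad
\Sigma=1-\int_0^1\frac{[\tau+(1-\tau)v^2]^{z-5/2}}{\cosh s}\,dv
\end{equation*}
with $\tau=(\tanh s)/s$. For $0\leq z\leq\frac12$ the function $\Sigma$ is bounded, and it equals
$(\frac29z-\frac1{18})s^2+O(s^4)$ uniformly at small $s$. Replacing $\Sigma(s,z)$ by $\Sigma(s,0)$ therefore lowers the
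integral over $s$ by $\frac29+o(1)$. At $z=0$ the integral over $v$ is elementary:
\begin{equation*}
\Sigma(s,0)=1-\frac{s\,(1+2s\coth s)}{3\sinh s}
\end{equation*}
Recall that $\int_0^\infty ds\,s^{z-1}/\sinh s=Z(z)\equiv2(1-2^{-z})\Gamma(z)\zeta(z)$ for $z>1$. An integration by parts
shows that the integral of $s^{z-3}[\Sigma(s,0)-1]$ is $\frac13(1-2z)Z(z-1)$ for $z>2$. Analytic continuation to $0<z<2$
restores the subtracted constant, so that
\begin{equation*}
\begin{aligned}
\int_0^\infty ds\,s^{z-3}\Sigma(s,0)&=\tfrac13(1-2z)Z(z-1)\\
&=-\tfrac1{18}\big[z^{-1}-1-\gamma-2\ln2-12\zeta'(-1)\big]+O(z)
\end{aligned}
\end{equation*}
The prefactor in $M(z)$ is $\frac38[1-(\frac83-\gamma-2\ln2)z]+O(z^2)$. Collecting the finite parts, we find
\begin{equation}
\label{cvalue}
48\,c_*=\tfrac{23}{3}+12\zeta'(-1)
\end{equation}

We now average (\ref{e4}) and (\ref{local}) with the aid of (\ref{moments}), and we add (\ref{second}) and (\ref{phase}) to the
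latter. {\it For every $n$ and sufficiently small $\sigma$, uniformly in $\Omega\geq1$, the $n$th Bohr level gives rise to $n$
multiplets of $\bJ$, with energies $\varepsilon_n+\frac32\Omega+\Delta E_{nl}$, $l=0,\dots,n-1$. For $l=0$,
\begin{equation}
\label{resultS}
\Delta E_{n0}=\frac{\ln2}{n^3}\,\langle|\bth|\rangle+O(\sigma^{3/2})\,,\qquad
\langle|\bth|\rangle=\sqrt{\tfrac8\pi}\,\sigma
\end{equation}
and for $l\geq1$,
\begin{equation}
\label{resultP}
\Delta E_{nl}=\sigma^2\Big[\,\delta_{l1}\,\frac{n^2-1}{36\,n^5}\,(\ln\sigma+b_*)+\frac{I_{nl}}{8}
-\frac{l(l+1)}{4}\,T_{nl}(\Omega)\Big]+O(\sigma^{9/4})
\end{equation}
where $b_*=13+12\zeta'(-1)-\frac12(\gamma+\ln2)$, $T_{nl}$ is defined in (\ref{second}), and $I_{nl}$ is the convergent integral}
\begin{equation}
\label{I}
I_{nl}=\int_0^\infty\frac{dr}{r}\Big[\,2R'^2-(l^2+l+1)\frac{R^2}{r^2}+R'(0)^2\,{\bf 1}_{r<1}\Big]
\end{equation}

For $l\geq2$ an integration by parts gives
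$I_{nl}=\langle r^{-3}\bp^2+\bp^2r^{-3}+(5-3\bL^2)r^{-5}\rangle$. The limit $\Omega\to\infty$ of (\ref{resultP}) is then precisely
the result of \cite{GT}, now with a controlled remainder, and $T_{nl}$ is the correction due to virtual excitations of the
tensor. For $l=1$ the divergence of that result is replaced by $\ln\sigma$, so that the $np$ levels are lowered while the $ns$
levels are raised. For instance, $R^2=r^2e^{-r}/24$ gives $I_{21}=\frac{\gamma}{24}-\frac1{16}$, and
\begin{equation}
\label{2p}
\Delta E_{2p}=\frac{\sigma^2}{384}\Big[\ln\sigma+10+\tfrac32\gamma-\tfrac12\ln2+12\zeta'(-1)\Big]
-\frac{\sigma^2}{2}\,T_{21}(\Omega)+O(\sigma^{9/4})
\end{equation}

Equation (\ref{resultS}) confirms the linear dependence found in \cite{GKT,GT2}, but not its coefficient. We obtain
$\ln2\simeq0.693$ in place of $1.72\,\pi/8\simeq0.675$. The quantity considered in \cite{GKT}, before the average over $\theta$, is
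the same matrix element (\ref{e4}). It is evaluated there by rescaling $p$ with $(\lambda\sin\Theta)^{1/2}$, where $\Theta$ is the
angle between $\theta$ and $p$. That step treats $\Theta$ as a constant, although it does not commute with $\nabla_p^2$, and so it is
only an approximation.

Two restrictions should be kept in mind. The potential has been defined as a function of $\bx^2$, and a different ordering of the
coordinates defines a different model. Also, for $\Omega<1$ an excited Bohr level can be resonant with quanta of the tensor, and in that
range our results cover only the levels in (\ref{resultA}). These resonances, and the extension of (\ref{K}) to many-electron
atoms, remain to be studied.

\vskip .5cm

\end{document}
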